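\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=32mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title[Maximal foliations and the mass]{Maximal foliations and the stability of Minkowski space with respect to the mass}
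\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider asymptotically flat spacetimes of dimension $3+1$ which are foliated by maximal hypersurfaces and satisfy the dominant and strong energy conditions. We show that the ADM mass $m$ alone controls such a spacetime for as long as the foliation exists. The metric is close to the Minkowski metric in the energy norm, in a chart which omits a volume of order $m^3$ at each time. On every scale much larger than $m$, the time separation and the causal relation are close to those of Minkowski space outside a set of small volume. No symmetry, curvature bound or uniform decay is assumed. As an application, we obtain a universal estimate against lift-off for the mean curvature flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A family of spacelike hypersurfaces moves by mean curvature flow if its normal velocity is its mean curvature vector. The flow increases area, and its stationary solutions are the maximal hypersurfaces. In asymptotically flat spacetimes, these were constructed by Bartnik \cite{Bar84} with elliptic methods and by Ecker \cite{Eck} with the flow; see \cite{CW} for recent work in vacuum. Kr\"oncke et al.\ \cite{K+} treated products $M\times\R$ with $\dim M\ne2$. They showed that a uniformly spacelike graph which is asymptotic to a slice does not lift off at infinity and converges to that slice. In all these results, the estimates depend on the geometry of the given spacetime.

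A main reason for seeking maximal hypersurfaces is to reverse this dependence and to control the spacetime by means of them. They underlie the first proof of the positive mass theorem \cite{SY}, as well as the stability of Minkowski space \cite{CK} and the bounded $L^2$ curvature theorem \cite{KRS}. The latter two results require bounds on the curvature, which the mass does not provide. This leaves a basic question: is a spacetime of small mass close to Minkowski space?

For a single Riemannian slice, the question was raised by Huisken and Ilmanen \cite{HI} and answered by Dong and Song \cite{DS}. Spherically symmetric initial data sets were treated in \cite{BKS}. The question for spacetimes is among the motivations for the notions of convergence in \cite{Sor,SS}, but we know of no estimate for a general development in terms of its mass. In this paper, we prove such estimates.

We consider a metric $h=-\alpha^2dt^2+g_t$ on $N=\cT\times\R^3$ whose slices are maximal and asymptotically flat, see Definition \ref{def}. Let $\nu$ be their future unit normal, and let $\mu$ and $j$ be the energy and momentum densities of the Einstein tensor. We assume
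\begin{equation}\label{E}
|j|\le\mu,\qquad 0\le\Ric(\nu,\nu)\le2\mu .
\end{equation}
This follows from the dominant and strong energy conditions. It also holds in products over metrics of nonnegative scalar curvature. Let $\eta=-dt^2+|dy|^2$ be the Minkowski metric. In all statements, $C$ is a numerical constant.

\begin{theorem}\label{thmA}
Let $(N,h)$ be an asymptotically flat maximal foliation of mass $m$ which satisfies \eqref{E}. Then there are an open set $\cO\subset N$ and a $C^1$ diffeomorphism $\Phi=(t,u)$ of $\cO$ onto an open set $\cV\subset\cT\times\R^3$, smooth on each slice, such that for all $t\in\cT$ the slice $\cV_t\subset\R^3$ satisfies
\[
|\R^3\setminus\cV_t|\le Cm^3,\qquad
\|\Phi_*h-\eta\|_{L^6(\cV_t)}^2+\|\partial_y\Phi_*h\|_{L^2(\cV_t)}^2\le Cm .
\]
\end{theorem}

The estimate does not deteriorate in time, and the powers of $m$ are dictated by scaling. The spacetime may contain black holes and large regions hidden behind them, since any example can be rescaled to have small mass.

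Theorem \ref{thmA} does not yet control the causal structure, because a curve could take a shortcut through $N\setminus\cO$. For Riemannian metrics of small mass and nonnegative scalar curvature, such shortcuts do occur \cite{KX}, and the distance in \cite{DS} is measured inside the good region. Our main result shows that the strong energy condition removes this phenomenon. We write $\tau$ for the time separation of the whole spacetime $(N,h)$, and $\tau_0$ and $I_0^\pm$ for the time separation and the open light cones of Minkowski space.

\begin{theorem}\label{thmB}
Assume in addition that $\Ric(w,w)\ge0$ for all timelike $w$. Let $L\ge Cm$ and $[t_0-L,t_0+2L]\subset\cT$, and set $S=[t_0,t_0+L]$ and $\varepsilon=(m/L)^{1/16}$. Then there is a measurable set $\cG\subset\cO\cap\{t\in S\}$ with the following properties:
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item $|(S\times\R^3)\setminus\Phi(\cG)|\le C\varepsilon^4L^4$, and $|\Phi_*h-\eta|\le C\varepsilon^4$ on $\Phi(\cG)$.
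\item For all $p,q\in\cG$,
\[
\bigl|\tau(p,q)^2-\tau_0(\Phi(p),\Phi(q))^2\bigr|\le C\varepsilon L^2 ,
\]
and if $q\in J^+(p)$, then $|u(q)-u(p)|\le t(q)-t(p)+C\varepsilon L$.
\item For all $p\in\cG$, the sets $I^\pm(p)\cap\{t\in S\}$ and $\cG\cap\Phi^{-1}(I_0^\pm(\Phi(p)))$ differ by a set of spacetime volume at most $C\varepsilon^4L^4$.
\end{enumerate}
\end{theorem}

Thus, if the masses of a sequence of such spacetimes tend to zero while the interval $\cT$ stays fixed, their metrics, time separations and causal relations converge in measure to those of Minkowski space. By (iii), the omitted regions are almost invisible from $\cG$, however large they are. The hypotheses on the curvature hold in vacuum and for Maxwell fields, massless scalar fields, Vlasov matter and perfect fluids whose pressure lies between zero and the energy density.

The first consequence bounds the part of the chart that can lie inside black holes.

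\begin{corollary}\label{corC}
Under the curvature assumptions of Theorem \ref{thmB}, let $[t_0-Cm,\infty)\subset\cT$. Then all points $p\in\cO$ with $t_0\le t(p)\le t_0+m$, apart from a set of spacetime volume $Cm^4$, can escape to infinity: there are $p\ll p_1\ll p_2\ll\cdots$ in $\cO$ with $\tau(p,p_k)\to\infty$ and $\liminf_k|u(p_k)|/t(p_k)\ge\frac14$.
\end{corollary}

The second is a counterpart of the lift-off estimate in \cite{K+} for dynamical spacetimes. It holds in measure, and the spacetime enters only through its mass. For a spacelike graph $\Sigma=\{t=f(x)\}$, we define the area deficit
\[
\cD(\Sigma)=\int_{\R^3}\Bigl(1-\sqrt{1-\alpha^2|\nabla f|^2}\Bigr)\,dV ,
\]
where the metric is evaluated on $\Sigma$.

\begin{corollary}\label{corD}
Assume \eqref{E} and $0\in\cT$. Let $\Sigma_s=\{t=f(x,s)\}$, $s\ge0$, be a smooth spacelike mean curvature flow in $N$. Suppose that $|f|+|\partial_sf|+|x||\nabla f|=O(|x|^{-\kappa})$ for some $\kappa>\frac12$, locally uniformly in $s$. Then for all $s$ and all positive $\lambda\in\cT$,
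\[
\bigl|\{y\in\cV_\lambda:\Phi^{-1}(\lambda,y)\in I^-(\Sigma_s)\}\bigr|\le C\bigl(m^3+\lambda^{-6}\cD(\Sigma_0)^3\bigr).
\]
\end{corollary}

\begin{remark}
These are a priori estimates, and the existence of the foliation is a hypothesis. For maximal vacuum data with suitable decay, it holds for a short time, and it holds for all times if the data are small in the sense of \cite{CK}. We do not address global existence for large data, which is tied to cosmic censorship. We do not expect the exponent $\frac1{16}$ to be optimal, and we leave other topologies and dimensions open.
\end{remark}

As in \cite{DS}, the components of $u$ are the harmonic functions from the mass inequality of Bray, Kazaras, Khuri and Stern \cite{BKKS}, and we work where their gradients are almost orthonormal. The difficulty is to compare different times without any control of the curvature. We show that the mass bounds $\Delta\partial_tu$ in $L^1$ and the time derivative of Witten's spinor in $L^2$. To exploit the first bound, we prove that the Green's function obeys a Euclidean estimate wherever this spinor is not small (Proposition \ref{green}). The level sets of the spinor were studied by Bray and Finster \cite{BF}, with bounds depending on the isoperimetric constant. In our estimate, no such constant appears.

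The upper bound for $\tau$ combines Liouville's theorem with volume comparison, following an idea of Colding \cite{Col} in Riemannian geometry. (For a Lorentzian almost rigidity theorem under sectional curvature bounds, see \cite{G+}.) The lower bound adapts an estimate for rough flows due to Crippa and De Lellis \cite{CDL}.

Section \ref{prelim} fixes the setting and recalls the results we use. Section \ref{deriv} contains the estimates for the lapse and the time derivatives. The chart is constructed in Section \ref{chart}, and the Green's function is estimated in Section \ref{greensec}. In Sections \ref{upper} and \ref{lower}, we bound the time separation from above and from below. Theorem \ref{thmB} and the corollaries are proved in Section \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
Let $M=\R^3$, $r=|x|$, and let $\cT$ be an open interval. On $N=\cT\times M$ we consider a smooth metric $h=-\alpha^2dt^2+g_t$ with $\alpha>0$. A dot denotes $\partial_t$. The slices have unit normal $\nu=\alpha^{-1}\partial_t$ and second fundamental form $A=\dot g/(2\alpha)$. The connection $\nabla$, the Laplacian $\Delta$, the scalar curvature $R$ and the volume element $dV$ refer to $g_t$, while $\Ric$ refers to $h$. Unless stated otherwise, integrals are taken over a slice, and $\|\cdot\|_\theta$ is the $L^\theta$ norm there. We write $|\cdot|$ for the volume in a slice or for Lebesgue measure, and $\vol=\alpha\,dt\,dV$ for the spacetime volume.

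\begin{definition}\label{def}
We call $(N,h)$ an \emph{asymptotically flat maximal foliation} if $\operatorname{tr}A=0$, if $R$ is integrable on each slice, and if for some $\kappa\in(\frac12,1)$ and $k=0,1,2$,
\[
|\partial_x^k(g_{ab}-\delta_{ab})|+|\partial_x^k(\alpha-1)|+r|\partial_x^kA|=O(r^{-\kappa-k}),
\]
locally uniformly in $t$. Its \emph{mass} $m$ is the ADM mass of $g_t$.
\end{definition}

The mass does not depend on $t$, because $\partial_x\dot g=O(r^{-2-\kappa})$. We exclude the trivial case $m=0$. The volume element $dV$ is independent of $t$ by maximality. The asymptotics also imply that $N$ is globally hyperbolic and that the slices are Cauchy hypersurfaces.

The constants in decay statements such as $O(r^{-\kappa})$ depend on the spacetime and never enter our estimates. In contrast, $X\lesssim Y$ and $O(\delta)$ involve numerical constants only.

The constraint equations give $R=2\mu+|A|^2$ and $|\Div A|=|j|$. Differentiating $\operatorname{tr}A=0$ gives the lapse equation. With $W=|A|^2+\Ric(\nu,\nu)$, assumption \eqref{E} yields
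\begin{equation}\label{basic}
\Delta\alpha=W\alpha,\qquad|A|^2\le W\le R,\qquad|\Div A|\le R .
\end{equation}

\subsection{Harmonic functions and spinors}
On each slice there are harmonic functions $u^i=x^i+O(r^{1-\kappa})$, $i=1,2,3$, with the corresponding decay of two derivatives. By \cite{BKKS}, applied with all of $M=\R^3$ as exterior region,
\begin{equation}\label{bkks}
\int\frac{|\nabla^2u^i|^2}{|\nabla u^i|}+R|\nabla u^i|\le16\pi m .
\end{equation}

Let $D$ be the Dirac operator of $g_t$, so that $D^2=\nabla^*\nabla+R/4$. Witten's spinor $\psi$ solves $D\psi=0$ and differs from a constant unit spinor by $O(r^{-\kappa})$. By \cite{Wit,Bar86},
\begin{equation}\label{witten}
\int|\nabla\psi|^2+\tfrac14R|\psi|^2=4\pi m .
\end{equation}
Every harmonic spinor $\phi$ satisfies
\begin{equation}\label{boch}
\tfrac12\Delta|\phi|^2=|\nabla\phi|^2+\tfrac14R|\phi|^2,\qquad|\nabla|\phi||^2\le\tfrac23|\nabla\phi|^2 ,
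\end{equation}
see \cite{CGH} for the refined Kato inequality. In particular, $|\psi|\le1$.

We identify the spinor bundles of the slices by transporting an orthonormal frame according to $\dot e_i=-\alpha A(e_i)$. Since $\dot g$ is trace-free, the variation formula of \cite{BG} reads
\begin{equation}\label{Ddot}
\dot D\phi=-\sum_i\alpha\,e_i\cdot\nabla_{A(e_i)}\phi-\tfrac12\Div(\alpha A)\cdot\phi .
\end{equation}

It remains to normalise the dependence on $t$. Between weighted H\"older spaces, $\Delta$ is an isomorphism on functions of order $r^{-a}$ for $0<a<1$, and $D$ is an isomorphism on spinors of order $r^{-a}$ for $0<a<2$ (see \cite{Bar86}, combined with Schauder estimates). Choose $u$ and $\psi$ at one time $t_*$. Then $\Delta_tu_{t_*}$ and $D_t\psi_{t_*}$ are $O(r^{-2-\kappa})$. After a slight decrease of $\kappa$, they are $C^1$ in $t$ in the corresponding weighted spaces. We obtain $u_t$ and $\psi_t$ by adding the unique decaying corrections. The resulting families are smooth in $x$, all their spatial derivatives are $C^1$ in $t$, and
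\begin{equation}\label{decay}
|\dot u|+r|\nabla\dot u|+r^2|\nabla^2\dot u|=O(r^{-\kappa}),\qquad\dot\psi=O(r^{-1-\kappa}).
\end{equation}
We set $\Phi=(t,u^1,u^2,u^3)\colon N\to\cT\times\R^3$. This map is proper, and on each slice every sufficiently large $y$ has exactly one preimage.

\section{Derivative estimates}\label{deriv}

All estimates in Sections \ref{deriv}--\ref{greensec} hold on every slice and use only \eqref{E}.

\begin{lemma}\label{lapse}
We have $|\psi|^4\le\alpha\le1$ and $\int|\nabla\alpha|^2+\alpha^2|A|^2\lesssim m$. Moreover, every bounded $f\in H^1_{\mathrm{loc}}$ satisfies
\begin{equation}\label{hardy}
\int|\nabla\alpha|^2f^2\lesssim\int|\nabla f|^2+Rf^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{boch}, $\Delta|\psi|^4\ge R|\psi|^4\ge W|\psi|^4$. The pointwise bounds therefore follow from \eqref{basic} and the maximum principle. In the integrations by parts below, the boundary terms are $O(r^{1-2\kappa})$ and disappear in the limit. Testing the lapse equation with $|\psi|-\alpha$ and using the Cauchy--Schwarz inequality gives
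\[
\int|\nabla\alpha|^2+W\alpha^2\le\int|\nabla|\psi||^2+W|\psi|^2\le16\pi m .
\]
Testing it with $(1-\alpha)f^2$ gives
\[
\int|\nabla\alpha|^2f^2=\int(1-\alpha)\bigl(W\alpha f^2+2f\langle\nabla f,\nabla\alpha\rangle\bigr),
\]
and \eqref{hardy} follows by absorption.
\end{proof}

\begin{lemma}\label{udot}
We have $\|\Delta\dot u\|_1\lesssim m$, and $\int_{\{|\dot u|<k\}}|\nabla\dot u|^2\lesssim km$ for all $k>0$.
\end{lemma}

\begin{proof}
We consider one component of $u$. As $dV$ is constant in time, differentiating $\Delta u=0$ gives
\[
\tfrac12\Delta\dot u=\Div(\alpha A\nabla u)=\alpha\langle A,\nabla^2u\rangle+A(\nabla\alpha,\nabla u)+\alpha(\Div A)(\nabla u).
\]
By \eqref{basic},
\[
|\Delta\dot u|\lesssim\frac{|\nabla^2u|^2}{|\nabla u|}+R|\nabla u|+|\nabla\alpha|^2|\nabla u|
\]
almost everywhere. The first two terms are controlled by \eqref{bkks}. For the third, apply \eqref{hardy} to $f=|\nabla u|^{1/2}$ and use \eqref{bkks} again. The second assertion follows by testing $\Delta\dot u$ with the truncation of $\dot u$ at height $\pm k$. There is no boundary term by \eqref{decay}.
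\end{proof}

\begin{lemma}\label{psidot}
We have $\|\dot\psi\|_2^2\lesssim m$.
\end{lemma}

\begin{proof}
By \eqref{decay}, $\dot\psi\in L^2$, and $D\dot\psi=-\dot D\psi$. For a compactly supported smooth spinor $\chi$, equations \eqref{Ddot} and \eqref{basic} give
\begin{align*}
\Bigl|\int\langle\dot\psi,D\chi\rangle\Bigr|
&\lesssim\int\bigl(|\nabla\psi|+\sqrt R\,|\psi|\bigr)\bigl(\sqrt R+|\nabla\alpha|\bigr)|\chi|\\
&\lesssim\sqrt m\,\Bigl(\int|\nabla\chi|^2+R|\chi|^2\Bigr)^{1/2}\lesssim\sqrt m\,\|D\chi\|_2 .
\end{align*}
Here we used \eqref{witten}, \eqref{hardy} and the formula for $D^2$. The spinors $D\chi$ are dense in $L^2$. Indeed, a spinor orthogonal to all of them is harmonic and decays at infinity, so it vanishes by \eqref{boch}. The claim follows.
\end{proof}

We measure the deviation from flat space by the locally Lipschitz function $b\ge0$ with
\[
b^2=\sum_{i,k}\bigl(\langle\nabla u^i,\nabla u^k\rangle-\delta^{ik}\bigr)^2+(1-|\psi|^2)^2 ,
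\]
and set
\[
Z=\{b<\tfrac12\},\qquad\omega=|\nabla^2u|+|A|+|\nabla\alpha|+|\nabla\psi|+|\dot\psi| .
\]
On $Z$, the map $\Phi$ is a local diffeomorphism, $du$ is an isometry up to an error $O(b)$ and has a uniformly bounded inverse, and $1-\alpha\le2b$. The estimates above show that
\begin{equation}\label{omega}
\int_Z\omega^2\lesssim m,\qquad|\nabla b|\lesssim\omega,\qquad|\dot b|\lesssim\omega+|\nabla\dot u|\quad\text{on }Z .
\end{equation}

\section{Construction of a chart}\label{chart}

The following lemma controls at once how much of $\R^3$ is missed by $u|_Z$ and how much is covered more than once.

\begin{lemma}\label{sheets}
Let $\varphi\ge0$ be a locally Lipschitz function on a slice, with support in $Z$, which tends to a constant $\ell$ at infinity. Then
\[
F(y)=\Bigl(\sum_{u(x)=y}\varphi(x)^2\Bigr)^{1/2}
\]
satisfies $\|F-\ell\|_{L^6(\R^3)}\lesssim\|\nabla F\|_{L^2(\R^3)}\lesssim\|\nabla\varphi\|_2$.
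\end{lemma}

\begin{proof}
Since $u$ is proper, the sum is locally given by finitely many smooth local inverses of $u|_Z$. Hence $F$ is locally Lipschitz, and $|\nabla F|^2\lesssim\sum_{u(x)=y}|\nabla\varphi|^2$ by the Cauchy--Schwarz inequality. Moreover, $F\to\ell$ at infinity. We conclude with the area formula and the Euclidean Sobolev inequality.
\end{proof}

For $i=1,2,3$, let $\varphi_i$ be a smooth function of $b$ with values in $[0,1]$ which equals one for $b\le2^{i-5}$ and has support in $\{b<2^{i-4}\}$. Apply the lemma to $\varphi_3\cdot(b+\min\{|\dot u|,1\})$. Since $\sum\varphi^6\le F^6$, estimate \eqref{omega} and Lemma \ref{udot} give
\begin{equation}\label{L6}
\int_{\{b\le1/4\}}b^6+\min\{|\dot u|,1\}^6\lesssim m^3 .
\end{equation}

Let $F_1$ and $F_2$ be the functions on $\cT\times\R^3$ associated with $\varphi_1$ and $\varphi_2$. Their squares are $C^1$, and smooth in $y$. We define the open sets
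\[
\cW=\{F_1>0,\ F_2^2<2\},\qquad\cU=\Phi^{-1}(\cW)\cap\{b<\tfrac18\}.
\]
A point of $\cW$ has at least one preimage in $\{b<\frac18\}$ because $F_1>0$, and at most one because $F_2^2<2$. Thus $\Phi\colon\cU\to\cW$ is a diffeomorphism. From now on, we use it to regard functions on $\cU$ as functions on $\cW$.

Fix a smooth function $(0,2)^2\to[0,1]$ with compact support which equals one near $(1,1)$, and let $\zeta$ be its composition with $(F_1^2,F_2^2)$, extended by zero. Then $\zeta$ has support in $\cW$. By Lemma \ref{sheets}, on each slice,
\begin{equation}\label{zeta}
\|\nabla\zeta\|_{L^2(\R^3)}^2\lesssim m,\qquad|\{\zeta\ne1\}|+|\{b<\tfrac18,\ \zeta\circ\Phi\ne1\}|\lesssim m^3 .
\end{equation}
For the last term, we used that it is bounded by a multiple of $\int_{\{\zeta\ne1\}}F_2^2\,dy$, and that $F_2^2\lesssim1+|F_2-1|^6$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\cO=\cU\cap\{|\dot u|<1\}$ and $\cV=\Phi(\cO)$. The volume bound follows from \eqref{L6} and \eqref{zeta}. If $(\sigma_{ik})$ is the inverse of the matrix $(\langle\nabla u^i,\nabla u^k\rangle)$, then
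\[
\Phi_*h=-\alpha^2dt^2+\sigma_{ik}(dy^i-\dot u^i\,dt)(dy^k-\dot u^k\,dt).
\]
On $\cV$, this implies $|\Phi_*h-\eta|\lesssim b+|\dot u|$ and $|\partial_y\Phi_*h|\lesssim\omega+|\nabla\dot u|$. Now use \eqref{L6}, \eqref{omega} and Lemma \ref{udot}.
\end{proof}

\section{An estimate for the Green's function}\label{greensec}

So far, nothing prevents small pieces of $Z$ from moving arbitrarily fast in the coordinates $u$. To follow curves through time, we need $\dot u$ to be integrable where it is large. This will follow from a statement about a single slice, in which the mass does not appear.

Let $G_p$ be the decaying solution of $\Delta G_p=-4\pi\delta_p$. It is symmetric in its two arguments, $G_p\sim1/d(p,\cdot)$ near $p$, and $rG_p\to1$ at infinity.

\begin{proposition}\label{green}
For every measurable set $B\subset M$,
\[
\sup_{p\in M}\int_BG_p\lesssim\frac{|B|^{2/3}}{\inf_B|\psi|^2}.
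\]
\end{proposition}

\begin{proof}
We may assume that $B$ is compact, with $|B|>0$, and that $\psi\neq0$ on $B$. The function $\Pi(q)=\int_BG_q$ is continuous, harmonic outside $B$ and decays at infinity. It therefore attains its maximum at some $p\in B$. We write $G=G_p$.

Since $R\ge0$, exhaustion by Dirichlet problems gives a decaying spinor $\Gamma$ with
\[
D^2\Gamma=4\pi\,\delta_p\,\psi(p)/|\psi(p)|,
\]
and Kato's inequality gives $|\Gamma|\le G$. The spinor $\Psi=D\Gamma$ is harmonic away from $p$, decays at infinity, and satisfies $|\Psi|\sim d(p,\cdot)^{-2}$ near $p$. By \eqref{boch}, $|\Psi|\Delta|\Psi|\ge\frac12|\nabla|\Psi||^2$ where $\Psi\ne0$. Thus $|\Psi|^{1/2}$ is subharmonic away from $p$, and $|\Psi|^{1/2}\le G$ by the maximum principle. We consider
\[
\Lambda=\frac{|\Psi|^2}{G^3}=\sup_{a\ge0}\bigl(4a^3|\Psi|^{1/2}-3a^4G\bigr).
\]
This function is subharmonic away from $p$ and satisfies $0\le\Lambda\le G$. Consequently, $G-\Lambda$ extends to a nonnegative superharmonic function on $M$ which decays at infinity. By the Riesz decomposition, there is a measure $\varrho\ge0$ with
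\begin{equation}\label{riesz}
G-\Lambda=\int G_q\,d\varrho(q).
\end{equation}

We first estimate the total mass of $\varrho$. Let $S_r$ be a large coordinate sphere with unit normal $n$. Since $D\psi=0$, the divergence theorem gives
\[
4\pi|\psi(p)|=\Bigl|\int_{S_r}\langle n\cdot\Psi,\psi\rangle\Bigr|\le\int_{S_r}|\Psi| .
\]
By the Cauchy--Schwarz inequality, the mean value of $r^4|\Psi|^2$ over $S_r$ is at least $|\psi(p)|^2-o(1)$. The same is then true of $r\Lambda$. We multiply \eqref{riesz} by $r$, average over $S_r$ and apply Fatou's lemma. This yields
\begin{equation}\label{rho}
\varrho(M)\le1-|\psi(p)|^2 .
\end{equation}

Next, we estimate $\Lambda$. For $s>0$, let $\xi$ be a cutoff function of $G/s$ which equals one on $\{s\le G\le2s\}$ and vanishes outside $\{s/2\le G\le4s\}$. Testing $\nabla^*\nabla\Gamma+R\Gamma/4=0$ with $\xi^2\Gamma$ gives
\[
\int\xi^2|\nabla\Gamma|^2\le4\int|\Gamma|^2|\nabla\xi|^2\lesssim\int_{\{s/2\le G\le4s\}}|\nabla G|^2\lesssim s ,
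\]
because the flux of $\nabla G$ through each regular level set is $4\pi$. As $|\Psi|^2\le3|\nabla\Gamma|^2$, we obtain $\int_{\{s\le G\le2s\}}\Lambda\lesssim s^{-2}$. Summing over dyadic levels and using $\Lambda\le G$, we find
\[
\int_B\Lambda\lesssim s|B|+s^{-2}=2|B|^{2/3}\qquad\text{for }s=|B|^{-1/3}.
\]
Finally, we integrate \eqref{riesz} over $B$. By \eqref{rho} and the choice of $p$,
\[
\Pi(p)=\int_B\Lambda+\int\Pi\,d\varrho\le C|B|^{2/3}+(1-|\psi(p)|^2)\,\Pi(p),
\]
which proves the proposition.
\end{proof}

\begin{corollary}\label{tails}
The following estimates hold on every slice.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item $|Z\cap\{|\dot u|\ge k\}|\lesssim(m/k)^3$ for all $k>0$.
\item If $\int_Zf^2\lesssim m$ and $1\le\theta\le\frac87$, then
\[
\int_{Z\cap\{|\dot u|\ge1\}}\bigl(|\nabla\dot u|+|\dot u||f|\bigr)^\theta\lesssim m^{3-\theta}.
\]
\item $\int|\dot\varphi_i|+(1+|\dot u|)|\nabla\varphi_i|\lesssim m^2$ for $i=1,2$.
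\end{enumerate}
\end{corollary}

\begin{proof}
Let $B$ be the set in (i). It is bounded, and $|\psi|^2\ge\frac12$ on it. By \eqref{decay}, $\dot u$ is the Green potential of $-\Delta\dot u/4\pi$. Proposition \ref{green} and Lemma \ref{udot} give $k|B|\le\int_B|\dot u|\lesssim m|B|^{2/3}$, which is (i).

For $k\ge1$, the function $|\nabla\dot u|+|\dot u||f|$ has $L^2$ norm $\lesssim k\sqrt m$ on $Z\cap\{k\le|\dot u|<2k\}$. By (i) and H\"older's inequality, this set contributes at most $Cm^{3-\theta}k^{5\theta/2-3}$ to the integral in (ii). The exponent of $k$ is negative, so we can sum over dyadic $k$.

The integrand in (iii) vanishes outside $\{\frac1{16}\le b\le\frac14\}$, a set of volume $\lesssim m^3$ by \eqref{L6}. It is bounded by a multiple of $(1+|\dot u|)\omega+|\nabla\dot u|$. Use the Cauchy--Schwarz inequality where $|\dot u|<1$ and (ii) elsewhere.
\end{proof}

\section{No shortcuts}\label{upper}

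In this section and the next, we work under the assumptions of Theorem \ref{thmB}. By scaling and translation, we may assume that $L=1$ and $t_0=0$, and that $m$ is smaller than a numerical constant. All points and curves are taken in the slab $\{-1\le t\le2\}$. We set
\[
\delta=m^{1/4},\qquad E=\mathbf 1_Z\bigl(\omega+|\nabla\dot u|+|\dot u|-\delta\bigr)_++\bigl(\alpha|A|+|\nabla\alpha|-\delta\bigr)_+ .
\]
We have $(a-\delta)_+\le a^2/\delta$. Lemmas \ref{lapse} and \ref{udot}, estimate \eqref{omega} and Corollary \ref{tails} therefore imply
\begin{equation}\label{Eint}
\int E\lesssim\frac m\delta+m^2+\frac{m^3}{\delta^2}\lesssim\frac m\delta\qquad\text{on every slice.}
\end{equation}

We parametrise timelike geodesics by $t$ and write their unit tangent as $c(\nu+v)$, where $v$ is tangent to the slice and $c=(1-|v|^2)^{-1/2}$. The spatial velocity is $\alpha v$, and proper time elapses at the rate $\alpha/c$. The geodesic equation reads
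\begin{equation}\label{geo}
\frac{d}{dt}\log c=-\alpha A(v,v)-\langle v,\nabla\alpha\rangle,\qquad
\frac{Dv}{dt}=-\alpha A(v)-\nabla\alpha-v\,\frac{d}{dt}\log c ,
\end{equation}
where $D/dt$ is the spacetime covariant derivative followed by projection to the slice. In terms of the momentum $P=cv$, this is a Hamiltonian system on $T^*M$. Hence the measure $d\cL=dV\,dP$ on the space of timelike geodesics is the same whichever slice is used to define it.

We call a geodesic \emph{exceptional} if $\int_{-1}^2E\,dt>\delta$ along it. Two points form an \emph{exceptional pair} if they are joined by a maximising timelike segment of an exceptional geodesic.

\begin{lemma}\label{pairs}
The set of exceptional pairs has $\vol\otimes\vol$-measure $\lesssim m/\delta^2$.
\end{lemma}

\begin{proof}
For $K=1,2,4,\dots$, let $X_K$ be the set of exceptional geodesics with $K\le\min c<2K$. Starting from a minimum point of $c$, we can follow such a geodesic, forwards or backwards, until the integral of $E$ reaches $\delta/2$. On this interval $c\le CK$ by \eqref{geo}. The invariance of $\cL$ and \eqref{Eint} give
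\[
\frac\delta2\,\cL(X_K)\le\int_{-1}^2\int_{\{c\le CK\}}E\,dV\,dP\,dt\lesssim K^3\,\frac m\delta .
\]

Write $q=\exp_p(sw)$ with $w$ a future unit vector. Since $\Ric(w,w)\ge0$ for timelike $w$, the Raychaudhuri equation gives the Bishop inequality $d\vol(q)\le s^3\,ds\,dw$ along maximising segments. Here $dw=dP/c$ is the measure on the unit hyperboloid. Moreover, $d\vol(p)\,dw=d\cL\,ds'$, where $s'$ is the proper time of $p$ on the geodesic. A geodesic in $X_K$ has length at most $3/K$ in the slab. The measure in question is therefore bounded by a multiple of
\[
\sum_KK^{-5}\cL(X_K)\lesssim\frac m{\delta^2}\sum_KK^{-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{straight}
Let $b(p)<\delta$ and $q\in I^+(p)$, and suppose that the pair $p,q$ is not exceptional. Then $b(q)\lesssim\delta$ and
\[
|u(q)-u(p)|\le t(q)-t(p)+C\delta,\qquad\tau(p,q)^2\le\tau_0(\Phi(p),\Phi(q))^2+C\delta .
\]
The same holds with the time orientation reversed.
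\end{lemma}

\begin{proof}
Consider a maximising geodesic from $p$ to $q$. As long as it stays in $Z$, we have $|db/dt|\lesssim\delta+E$ by \eqref{omega}. It therefore never leaves $Z$, and both $b$ and $1-\alpha$ are $O(\delta)$ along it. By \eqref{geo},
\[
\Bigl|\frac d{dt}\log c\Bigr|+\Bigl|\frac d{dt}\,du(v)\Bigr|\lesssim\omega+|\nabla\dot u|\le\delta+E ,
\]
where $du$ is the spatial differential. The total derivative of $u$ along the geodesic is $\dot u+\alpha\,du(v)$, and $\int|\dot u|\,dt\lesssim\delta$. Let $T=t(q)-t(p)$, and let $v_p$ be the value of $v$ at $p$. We obtain
\[
u(q)-u(p)=T\,du(v_p)+O(\delta),\qquad\tau(p,q)=\int\frac\alpha c\,dt=T\sqrt{1-|v_p|^2}+O(\delta).
\]
The assertions follow because $|du(v_p)|=|v_p|+O(\delta)$.
\end{proof}

\section{Construction of timelike curves}\label{lower}

We now have to join most pairs of points that are timelike related in the chart. Lifts of straight lines need not be causal, since $\dot u$ may be large for short times. We therefore let the curves drift with $\dot u$.

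Fix a smooth function $\vartheta\colon[0,1]\to[0,1]$ which vanishes near $0$ and equals one on $[\frac12,1]$. Set $\beta=\vartheta(\zeta)\,\dot u$ on $\cW$, and $\beta=0$ elsewhere. This vector field on $[-1,2]\times\R^3$ is smooth in $y$, and $\beta$ and $\nabla\beta$ are continuous and bounded. Let $\cM$ be the Hardy--Littlewood maximal function of $|\nabla\beta|$ on each slice, and let
\[
E'=\mathbf 1_{\cW}E+(\cM-\delta)_++|\partial_t\zeta|+(1+|\beta|)|\nabla\zeta| .
\]

\begin{lemma}\label{Eprime}
We have $\int_{\R^3}E'\,dy\lesssim m/\delta$ for every $t$.
\end{lemma}

\begin{proof}
The first term is covered by \eqref{Eint}. For the second, we use
\[
|\nabla\beta|\lesssim\mathbf 1_{\cW}\bigl(|\nabla\dot u|+|\dot u||\nabla\zeta|\bigr)=f_1+f_2 ,
\]
where $f_1$ is the part with $|\dot u|<1$. By Lemma \ref{udot}, \eqref{zeta} and Corollary \ref{tails}(ii), we have $\|f_1\|_2^2\lesssim m$ and $\|f_2\|_\theta^\theta\lesssim m^{3-\theta}$ for $\theta=\frac87$. The maximal theorem gives
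\[
\int(\cM-\delta)_+\,dy\lesssim\frac m\delta+\delta^{1-\theta}m^{3-\theta}\lesssim\frac m\delta .
\]
By the chain rule, $|\partial_t\zeta|$ is bounded by a multiple of the sum of $|\dot\varphi_i|+|\dot u||\nabla\varphi_i|$ over $i=1,2$ and over all preimages. Its integral is $\lesssim m^2$ by Corollary \ref{tails}(iii). The last term also has integral $\lesssim m^2$. This follows from \eqref{zeta} where $|\beta|<1$, since $\nabla\zeta=0$ on $\{\zeta=1\}$, and from Corollary \ref{tails}(ii) elsewhere.
\end{proof}

For $z=(t_z,y_z)$ in the slab and $V$ in the unit ball of $\R^3$, let $y_V$ solve
\[
\frac{d}{dt}y_V=V+\beta(t,y_V),\qquad y_V(t_z)=y_z .
\]
Let $Y(z)$ be the set of those $V$ for which $\int_{-1}^2E'(t,y_V(t))\,dt>\delta$.

\begin{lemma}\label{badV}
We have $\int|Y(z)|\,dz\lesssim m/\delta^2$, where the integral extends over the slab.
\end{lemma}

\begin{proof}
Fix $t_z$ and $V$. We follow each curve in both directions until the integral of $E'$ from $t_z$ reaches $\delta/2$. If $V\in Y(z)$, this happens in at least one direction. Until then, $\int|\Div\beta|\,dt\lesssim\delta$, because $|\nabla\beta|\le\cM$. So the diffeomorphism $y_z\mapsto y_V(t)$ has Jacobian at least $\frac12$ at the points under consideration. A change of variables and Lemma \ref{Eprime} give $\delta\,|\{y_z:V\in Y(z)\}|\lesssim m/\delta$. Now integrate in $t_z$ and $V$.
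\end{proof}

\begin{lemma}\label{fill}
Let $p\in\cU$ and $z=\Phi(p)$ satisfy $b(p)<\delta$, $\zeta(z)=1$ and $|Y(z)|\le\delta$. Then, apart from a set of measure $\lesssim\delta$, every point of $I_0^+(z)$ in the slab is the image of some $q\in\cU\cap I^+(p)$ with
\[
\tau(p,q)^2\ge\tau_0(z,\Phi(q))^2-C\delta .
\]
The same holds with the time orientation reversed.
\end{lemma}

\begin{proof}
Let $V\notin Y(z)$. Along $y_V$, the function $\zeta$ varies by at most $\delta$. Hence the curve stays in $\cW$, and $\beta=\dot u$ along it. Its lift to $\cU$ starts at $p$, and the spatial velocity $X$ of the lift satisfies $du(X)=V$. As in Lemma \ref{straight}, we get $b\lesssim\delta$ along the lift, and so
\[
\alpha^2-|X|^2\ge1-|V|^2-C_0\delta
\]
with a numerical constant $C_0$. Call $V$ \emph{admissible} if $V\notin Y(z)$ and $1-|V|^2>C_0\delta$. The other vectors in the unit ball have measure $\lesssim\delta$.

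Fix $t>t_z$ and let $T=t-t_z$. For admissible $V$, the lift is timelike, and its point $q$ at time $t$ satisfies
\begin{equation}\label{end}
u(q)=y_V(t)=y_z+TV+O(\delta),\qquad\tau(p,q)^2\ge T^2(1-|V|^2-C_0\delta).
\end{equation}
This gives the required inequality at $q$.

It remains to show that these points fill most of the ball of radius $T$ around $y_z$. Following \cite{CDL}, we use the standard inequality
\[
|\beta(t,y)-\beta(t,y')|\lesssim|y-y'|\bigl(\cM(t,y)+\cM(t,y')\bigr).
\]
For admissible $V$ and $V'$, the time integral of $\cM$ along either curve is $O(\delta)$. Gronwall's inequality therefore yields
\[
|y_V(t)-y_{V'}(t)-T(V-V')|\lesssim\delta T|V-V'| .
\]
Thus $V\mapsto y_V(t)$ multiplies distances between admissible vectors by at least $(1-C\delta)T$. Their image has measure at least $\frac{4\pi}3T^3-C\delta$. By \eqref{end}, it lies in the ball of radius $T+C\delta$ around $y_z$. Consequently, it covers the ball of radius $T$ up to measure $C\delta$. Integration in $t$ completes the proof.
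\end{proof}

\section{Proofs of the main results}\label{main}

\begin{proof}[Proof of Theorem \ref{thmB}]
We keep the normalisation of Section \ref{upper}, so that $\varepsilon^4=\delta$. Let $\cG$ be the set of points $p\in\cU$ with $0\le t(p)\le1$ such that
\[
b(p)<\delta,\qquad|\dot u(p)|<\delta,\qquad\zeta(\Phi(p))=1,\qquad|Y(\Phi(p))|\le\delta ,
\]
and such that the points forming an exceptional pair with $p$ have volume at most $\delta$. By \eqref{L6}, \eqref{zeta}, Corollary \ref{tails}(i) and Lemmas \ref{pairs} and \ref{badV},
\begin{equation}\label{small}
\begin{split}
|([0,1]\times\R^3)\setminus\Phi(\cG)|&+\vol\bigl(\{0\le t\le1,\ b<\tfrac18\}\setminus\cG\bigr)\\
&\lesssim\frac{m^3}{\delta^6}+\frac m{\delta^3}\lesssim\delta .
\end{split}
\end{equation}
This proves (i), because $|\Phi_*h-\eta|\lesssim b+|\dot u|$.

For (iii), let $p\in\cG$. By Lemma \ref{fill} and the injectivity of $\Phi$ on $\cU$, the set $\cG\cap\Phi^{-1}(I_0^+(\Phi(p)))$ lies in $I^+(p)$ up to volume $C\delta$. Conversely, Lemma \ref{straight} and \eqref{small} show that, up to volume $C\delta$, the points of $I^+(p)$ with $t\le1$ belong to $\cG$ and are mapped to within distance $C\delta$ of $I_0^+(\Phi(p))$. The points of the slab which are that close to the cone without belonging to it have measure $\lesssim\delta$. The argument for the past is the same.

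For (ii), let $p,q\in\cG$ and $\rho=C_1\varepsilon$, where $C_1$ is a large numerical constant. A Minkowski cone of height $\rho$ has volume $\frac\pi3C_1^4\delta$, which exceeds the total volume of the exceptional sets used below. Note also that $\tau_0^2$ is Lipschitz on the slab.

Suppose that $q\in J^+(p)$. By Lemma \ref{fill}, applied at $q$, there is a point $q^+\in I^+(q)$ with $|\Phi(q^+)-\Phi(q)|\le2\rho$ which does not form an exceptional pair with $p$. Lemma \ref{straight} gives
\[
\tau(p,q)^2\le\tau(p,q^+)^2\le\tau_0(\Phi(p),\Phi(q))^2+C\rho
\]
and $|u(q)-u(p)|\le t(q)-t(p)+C\rho$. If $q\notin J^+(p)$, the upper bound for $\tau$ is trivial.

For the lower bound, we may assume that $\tau_0(\Phi(p),\Phi(q))^2$ exceeds a large multiple of $\rho$. Then the past cone of $\Phi(q)$ of height $\rho$ lies in $I_0^+(\Phi(p))$. We apply Lemma \ref{fill} to the future of $p$ and to the past of $q$. Since $\Phi$ is injective on $\cU$, we find a single point $q^-\in\cU\cap I^-(q)$, with image in this cone, such that
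\[
\tau(p,q)^2\ge\tau(p,q^-)^2\ge\tau_0(\Phi(p),\Phi(q^-))^2-C\delta\ge\tau_0(\Phi(p),\Phi(q))^2-C\rho .
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Translate time so that $t_0=C_2m$, where $C_2\ge4$ is a large numerical constant. Let $t_k=(\frac32)^kt_0$, and let $\cG_k$ be the set given by Theorem \ref{thmB} for $S=[t_k,2t_k]$. All points of $\cO$ with $t_0\le t\le t_0+m$ belong to $\cG_0$, up to volume $Cm^4$. Let $p_0$ be one of those that do, and fix a unit vector $e\in\R^3$.

Suppose that $p_k\in\cG_k$ satisfies $t_k\le t(p_k)\le\frac54t_k$. The points $(t,y)$ with
\[
t_{k+1}\le t\le\tfrac54t_{k+1},\qquad\Bigl|\frac{y-u(p_k)}{t-t(p_k)}-\frac e2\Bigr|\le\frac14
\]
have measure $\gtrsim t_k^4$ and satisfy $t\le2t_k$. By part (i) of the theorem, one of them is the image of a point $p_{k+1}\in\cG_k\cap\cG_{k+1}$. Part (ii) gives $\tau(p_k,p_{k+1})\gtrsim t_k$. Finally, $\langle u,e\rangle$ increases in each step by at least a quarter of the increase of $t$. The claim follows by induction.
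\end{proof}

\subsection{No lift-off}
The last proof only uses Sections \ref{deriv}--\ref{greensec}.

\begin{proof}[Proof of Corollary \ref{corD}]
The first variation of area over a coordinate ball of radius $r$ has a boundary term of size $O(r^{1-2\kappa})$. Hence $\cD(\Sigma_s)$ is finite and nonincreasing in $s$. We fix $s$, write $f=f(\cdot,s)$ and $\varphi=\varphi_2$, and consider for $0<t\le\lambda$ the weighted volume
\[
Q(t)=\int_{\{f>t\}}\varphi(t,\cdot)\,dV .
\]
As $\varphi=1$ on $\cO$, it suffices to estimate $Q(\lambda)$. For regular values $t$ of $f$, let $Q_0$, $Q_1$ and $Q_{-1}$ be the integrals of $\varphi$, $\varphi|\nabla f|$ and $\varphi/|\nabla f|$ over the surface $\{f=t\}\subset(M,g_t)$. On the support of $\varphi$, we have $\alpha\ge\frac12$ and thus $|\nabla f|\le2$. Together with the coarea formula and Corollary \ref{tails}(iii), this gives
\[
Q_{-1}\ge\tfrac12Q_0,\qquad Q_0^2\le Q_1Q_{-1},\qquad\int_0^\lambda Q_1\,dt\lesssim\cD(\Sigma_0),\qquad Q'\le-Q_{-1}+Cm^2 ,
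\]
the last inequality in the sense of distributions.

We apply the Euclidean Sobolev inequality for functions of bounded variation to the function $y\mapsto\sum_{u(x)=y}(\varphi\mathbf 1_{\{f>t\}})(x)$. This yields
\[
\Bigl(\int_{\{f>t\}}\varphi^{3/2}\Bigr)^{2/3}\lesssim Q_0+\int|\nabla\varphi|\lesssim Q_0+m^2 .
\]
The set $\{0<\varphi<1\}$ has volume $\lesssim m^3$ by \eqref{L6}, so $Q^{2/3}\lesssim Q_0+m^2$.

It follows that there is a numerical constant $C_3$ such that, wherever $Q>C_3m^3$,
\[
-Q'\ge\tfrac12Q_{-1}\gtrsim Q^{4/3}/Q_1 .
\]
In particular, $Q$ is nonincreasing in this range, and it has no upward jumps. If $Q(\lambda)>C_3m^3$, the differential inequality therefore holds on all of $(0,\lambda]$. Integration and the Cauchy--Schwarz inequality give
\[
Q(\lambda)^{-1/3}\gtrsim\int_0^\lambda\frac{dt}{Q_1}\gtrsim\frac{\lambda^2}{\cD(\Sigma_0)},
\]
which completes the proof.
\end{proof}

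\end{document}
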